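\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\n{{\mathfrak{n}}}
\def\Sb{{\overline{S}}}
\def\Fb{{\overline{F}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Addition-deletion theorems for multiarrangements\\ with a single freeness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

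\begin{document}

\maketitle

\begin{abstract}
The addition-deletion theorem of Abe, Terao and Wakefield deduces the freeness of one member of a triple of multiarrangements from that of the other two. We show that a single free member is enough, provided that the characteristic polynomial of the Euler restriction divides that of the multiarrangement. For simple arrangements this settles the modified Orlik conjecture and a conjecture of Abe on addition. Whichever member is assumed to be free, the divisibility can be replaced by a comparison of two integers. For simple arrangements we also prove a positivity theorem. It implies that a real arrangement $\A$ obtained by adding a hyperplane $H$ to a free arrangement has at least $|\A|-|\A^H|+1$ times as many chambers as $\A^H$, with equality exactly when $\A$ is free.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
Fix a vector space $V$ of dimension $\ell\ge 2$ over an arbitrary field $\K$, and put $S=\Sym(V^*)$. An \textit{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ of $V$. Together with a function $m:\A\to\Z_{>0}$ it forms a \textit{multiarrangement} in the sense of Ziegler \cite{Z}, which is called \textit{simple} if $m\equiv1$. We write $|m|$ for the sum of the values of $m$. The multiarrangement is \textit{free} if the graded $S$-module
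$$
D(\A,m)=\{\theta\in\Der_\K(S)\mid \theta(\alpha_H)\in\alpha_H^{m(H)}S \text{ for all } H\in\A\}
$$
is free. Its \textit{exponents} are then the polynomial degrees of a homogeneous basis.

Choose $H_0\in\A$, and put $\alpha=\alpha_{H_0}$ and $m_0=m(H_0)$. The \textit{deletion} $(\A',m')$ is obtained by lowering $m(H_0)$ by one, and discarding $H_0$ if its multiplicity becomes zero. Let $\A''$ be the arrangement cut out on $H_0$ by the other hyperplanes. For $X\in\A''$, let $(\A_X,m_X)$ consist of the hyperplanes containing $X$, with their multiplicities. In coordinates with $X=\{x_1=x_2=0\}$, the module $D(\A_X,m_X)$ has a homogeneous basis
\begin{equation}\label{local}
\theta_X,\ \psi_X,\ \partial_{x_3},\ \ldots,\ \partial_{x_\ell},
\end{equation}
where $\theta_X$ and $\psi_X$ are derivations of $\K[x_1,x_2]$ and $\alpha$ divides $\psi_X$ but not $\theta_X$ \cite[Proposition 2.1]{ATW2}. The \textit{Euler multiplicity} is $m^*(X)=\deg\theta_X$, and $(\A'',m^*)$ is the \textit{restriction}. These three multiarrangements form a \textit{triple}, which we call \textit{free} if all its members are free. Throughout this article we put
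$$
d:=|m|-|m^*|.
$$
If $(\A,m)$ is simple, then so is the whole triple, and $d=|\A|-|\A''|$.

Abe, Terao and Wakefield extended Terao's theorem \cite{T} to multiarrangements as follows.

\begin{theorem}[{\cite[Theorems 0.4, 0.6 and 0.8]{ATW2}}]\label{old}
Any two of the following statements imply the remaining one.
\begin{itemize}
\item[(i)] $(\A,m)$ is free with exponents $(d_1,\ldots,d_{\ell-1},d)$.
\item[(ii)] $(\A',m')$ is free with exponents $(d_1,\ldots,d_{\ell-1},d-1)$.
\item[(iii)] $(\A'',m^*)$ is free with exponents $(d_1,\ldots,d_{\ell-1})$.
\end{itemize}
If $(\A,m)$ and $(\A',m')$ are both free, then all three hold for some $d_1,\ldots,d_{\ell-1}$.
\end{theorem}

This theorem applies only when two members are already known to be free. Our purpose is to remove one of the two hypotheses. The condition on exponents must then be expressed through the \textit{characteristic polynomial}
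$$
\chi((\A,m),t)=\sum_{k=0}^{\ell}(-1)^kb_k(\A,m)\,t^{\ell-k}
$$
of \cite{ATW1}, whose definition is recalled in Section 1. It is the usual characteristic polynomial in the simple case, and its roots are the exponents in the free case. We denote the characteristic polynomials of $(\A,m)$, $(\A',m')$ and $(\A'',m^*)$ by $\chi$, $\chi'$ and $\chi''$. By Theorem \ref{old}, a free triple satisfies
\begin{equation}\label{freechi}
\chi=(t-d)\chi'',\qquad \chi'=(t-d+1)\chi''.
\end{equation}

For simple arrangements the problem has been studied by Abe. His division theorem \cite{A1} says that the triple is free if $\A''$ is free and $\chi''$ divides $\chi$. When $\A$ or $\A'$ is the free member, he reached the same conclusion assuming the divisibility for the localization at \textit{every} flat contained in $H_0$; see \cite{A3} and \cite[Theorem 1.5]{A4}. Whether the single condition $\chi''\mid\chi$ suffices was left open. For $\A$ free this is the \textit{modified Orlik conjecture} \cite[Problem 1.3]{A2}, to which a counterexample was expected, and for $\A'$ free it is \cite[Conjecture 3.5 (1)]{A4}. For multiarrangements, Abe and K\"uhne \cite{AK1,AK2} obtained a criterion of division type when $H_0$ is heavy or locally heavy, in which case $d=m_0$.

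We treat all three cases for arbitrary multiarrangements, and in each of them much less than divisibility is needed. Let $\ord_af$ be the multiplicity of $a$ as a root of a polynomial $f$.

\begin{theorem}[Addition]\label{addition}
Suppose that $(\A',m')$ is free with exponents $(d'_1,\ldots,d'_\ell)$. Then $(\A,m)$ is free if and only if
$$
\ord_{d-1}\chi''<\ord_{d-1}\chi'.
$$
If $(\A,m)$ is not free, then $\prod_{d'_i\le d-1}(t-d'_i)$ divides both $\chi$ and $\chi''$.
\end{theorem}

\begin{theorem}[Deletion]\label{deletion}
Suppose that $(\A,m)$ is free with exponents $(d_1,\ldots,d_\ell)$. Then $(\A',m')$ is free if and only if
$$
\ord_{d}\chi''<\ord_{d}\chi.
$$
If $(\A',m')$ is not free, then $\prod_{d_i\ge d}(t-d_i)$ divides both $\chi'$ and $\chi''$.
\end{theorem}

For instance, if $d$ occurs exactly once among the exponents of $(\A,m)$, then the deletion is free if and only if $\chi''(d)\neq0$.

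\begin{theorem}[Division]\label{division}
Every triple satisfies
$$
b_2(\A,m)\ \ge\ b_2(\A'',m^*)+d\,|m^*|.
$$
If $(\A'',m^*)$ is free, then equality holds if and only if the triple is free.
\end{theorem}

These three results combine into our main theorem, which answers both of Abe's questions affirmatively.

\begin{theorem}[Addition-Deletion]\label{main}
The following conditions on a triple of multiarrangements are equivalent.
\begin{itemize}
\item[(i)] All three members are free.
\item[(ii)] At least one member is free, and $\chi''$ divides $\chi$ or $\chi'$.
\end{itemize}
\end{theorem}

For simple arrangements we can also control the amount by which (\ref{freechi}) fails. Write $\pi(\A,t)=\sum_kb_k(\A)t^k$, and let $\sigma$ run over the nonempty subsets of $\{1,\ldots,\ell\}$.

\begin{theorem}[Positivity]\label{positivity}
Let $\A$ be simple.
\begin{itemize}
\item[(1)] If $\A'$ is free with exponents $(d'_1,\ldots,d'_\ell)$, then there are integers $n_\sigma\ge0$ with
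$$
\pi(\A,t)-(1+dt)\,\pi(\A'',t)=\sum_\sigma n_\sigma\,t^{\ell-|\sigma|}\prod_{i\in\sigma}(1+d'_it).
$$
\item[(2)] If $\A$ is free with exponents $(d_1,\ldots,d_\ell)$, then there are integers $n_\sigma\ge0$ with
$$
\chi(t)-(t-d)\,\chi''(t)=\sum_\sigma n_\sigma\prod_{i\in\sigma}(t-d_i).
$$
\end{itemize}
In either case the triple is free if and only if every $n_\sigma$ is zero.
\end{theorem}

\begin{cor}\label{chambers}
Let $\A$ be simple and let $\A'$ be free.
\begin{itemize}
\item[(1)] We have $b_k(\A)\ge b_k(\A'')+d\,b_{k-1}(\A'')$ for all $k\geq1$.
\item[(2)] If $\A$ is essential, then $\A$ is free if and only if $b_\ell(\A)=d\,b_{\ell-1}(\A'')$.
\item[(3)] If $\K=\mathbb{R}$, then the numbers of chambers satisfy $c(\A)\ge(d+1)\,c(\A'')$, with equality if and only if $\A$ is free.
\end{itemize}
\end{cor}

The article is organized as follows. Section 1 collects the facts we need and shows that free summands of $D(\A,m)$ give roots of $\chi$. Addition Theorem \ref{addition} and Deletion Theorem \ref{deletion} are proved in Section 2. Division Theorem \ref{division} and Theorem \ref{main} are proved in Section 3, and Positivity Theorem \ref{positivity} in Section 4. Section 5 gives a freeness test for multiarrangements that uses only computations in rank two, and examples which show the limits of the theorems.

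\section{Preliminaries}
Our general references are \cite{OT} for arrangements and \cite{BH} for commutative algebra. Let $R$ be a polynomial ring over $\K$. For a finitely generated graded $R$-module $N$, put
$$
N^\vee=\Hom_R(N,R),\qquad N^{[p]}=\Big(\bigwedge\nolimits^pN\Big)^{\vee\vee}.
$$
We use two standard facts on reflexive modules (see \cite[Proposition 1.4.1]{BH}).
\begin{itemize}
\item[(R1)] If $N_2$ is reflexive and a map $N_1\to N_2$ is bijective at all primes of height at most one, then it induces an isomorphism $N_1^{\vee\vee}\simeq N_2$.
\item[(R2)] A submodule $N_1$ of a reflexive module $N_2$ is reflexive if all associated primes of $N_2/N_1$ have height at most one.
\end{itemize}

Let $D^p(\A,m)$ be the module of $\theta\in\bigwedge^p\Der_\K(S)$ such that $\theta(\alpha_H,f_2,\ldots,f_p)\in\alpha_H^{m(H)}S$ for all $H\in\A$ and all $f_i\in S$. It is reflexive by (R2). Its localization at a prime $P$ depends only on the hyperplanes with $\alpha_H\in P$ \cite[Proposition 1.6]{ATW1}. A prime of height one involves at most one hyperplane, so (R1) gives
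$$
D^p(\A,m)=D(\A,m)^{[p]}.
$$

\begin{theorem}[{\cite[Theorems 2.5, 4.1 and Corollary 4.4]{ATW1}}]\label{chi}
The series
$$
\sum_{p=0}^\ell\Hilb(D^p(\A,m),q)\,(t(q-1)-1)^p
$$
is a polynomial in $q$ and $t$. Its value at $q=1$ is, by definition, $(-1)^\ell\chi((\A,m),t)$. If $(\A,m)$ is free with exponents $(d_1,\ldots,d_\ell)$, then $\chi((\A,m),t)=\prod_i(t-d_i)$. In general $b_0(\A,m)=1$, $b_1(\A,m)=|m|$ and
\begin{equation}\label{b2}
b_2(\A,m)=\sum_Xd_1^Xd_2^X,
\end{equation}
where $X$ runs over the flats of codimension two and $(d_1^X,d_2^X,0,\ldots,0)$ are the exponents of $(\A_X,m_X)$.
\end{theorem}

In the simple case this agrees with the combinatorial definition, by the formula of Solomon and Terao \cite{ST}.

It is convenient to restate the definition for modules. Let $N$ be a graded reflexive module of rank $r$ over a polynomial ring $R$ in $r$ variables, and put
$$
\Phi(N)=\Phi(N;q,y)=(1-q)^r\sum_{p=0}^r\Hilb(N^{[p]},q)\,y^p\ \in\Z[q^{\pm1},y].
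$$
Set $u=1-q$ and $v=1+y$. We regard $\Phi(N)$ as an element of $\Z[[u,v]]$ and write $\n=(u,v)$. When $\Phi(N)\in\n^r$, we define a polynomial $\chi(N,t)$ by
\begin{equation}\label{chiN}
\Phi(N)\equiv(-u)^r\chi(N,-v/u)\pmod{\n^{r+1}}.
\end{equation}
The substitution $y=t(q-1)-1$ is the same as $v=-tu$. So Theorem \ref{chi} says that $\Phi(D(\A,m))\in\n^\ell$ and that $\chi(D(\A,m),t)=\chi((\A,m),t)$.

\begin{lemma}\label{summand}
Suppose that $\Phi(N)\in\n^r$.
\begin{itemize}
\item[(1)] We have $\Phi(N^\vee)\in\n^r$ and $\chi(N^\vee,t)=(-1)^r\chi(N,-t)$.
\item[(2)] If $N\simeq\bigoplus_{i=1}^kR(-a_i)\oplus N_1$, then $\prod_{i=1}^k(t-a_i)$ divides $\chi(N,t)$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof.}
(1) The module $N^{[r]}$ is reflexive of rank one, so $N^{[r]}\simeq R(-c)$ for some $c$. By (R1), the exterior product gives $(N^\vee)^{[p]}\simeq N^{[r-p]}(c)$. Hence
$$
\Phi(N^\vee;q,y)=q^{-c}y^r\,\Phi(N;q,y^{-1}).
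$$
Replacing $y$ by $y^{-1}$ replaces $v$ by $-v-v^2-\cdots$, and $q^{-c}y^r\equiv(-1)^r$ modulo $\n$. The assertion now follows from (\ref{chiN}).

(2) Let $E=\bigoplus_iR(-a_i)$. Then $N^{[p]}\simeq\bigoplus_j\bigwedge^jE\otimes N_1^{[p-j]}$, and therefore
$$
\Phi(N)=\prod_{i=1}^k(1+q^{a_i}y)\cdot(1-q)^r\sum_p\Hilb(N_1^{[p]},q)\,y^p .
$$
The factor after the dot lies in $\Z[q^{\pm1},y]\subset\Z[[u,v]]$. The lowest homogeneous part of $1+q^{a_i}y$ is $a_iu+v$, and lowest parts are multiplicative. So $\prod_i(a_iu+v)$ divides the part of degree $r$ of $\Phi(N)$, which is either zero or the lowest part. Put $u=1$ and $v=-t$. \owari
\medskip

From now on we write $D$, $D'$ and $D''$ for the derivation modules of the three members of the triple, and $\Sb=S/\alpha S$. The dual of an $\Sb$-module is taken over $\Sb$. By \cite[Proposition 2.2]{ATW2}, reduction modulo $\alpha$ is a map $\rho:D\to D''$ with kernel $\alpha D'$. Let $C$ be its cokernel.

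For each $X\in\A''$ choose $H_X\in\A$ with $H_X\cap H_0=X$. By \cite[Proposition 3.2 and Lemma 3.4]{ATW2},
$$
B=\alpha^{m_0-1}\prod_{X\in\A''}\alpha_{H_X}^{\deg\psi_X-m_0}
$$
is a polynomial, and $\theta(\alpha)\in(\alpha^{m_0},B)$ for all $\theta\in D'$. The degree of $B$ is $d-1$. Thus the congruence $\theta(\alpha)\equiv\beta(\theta)B$ modulo $\alpha^{m_0}$ defines a graded map
$$
\beta:D'\longrightarrow\Sb(-d+1),
$$
whose kernel is $D$. Let $J\subset\Sb$ be the ideal formed by its values. Since $\alpha D'/\alpha D\simeq J(-d)$, we have an exact sequence
\begin{equation}\label{exact}
0\longrightarrow J(-d)\longrightarrow D/\alpha D\longrightarrow D''\longrightarrow C\longrightarrow0.
\end{equation}

\begin{lemma}\label{codim}
The modules $C$ and $\Sb/J$ vanish at every prime of $\Sb$ of height at most one.
\end{lemma}

\noindent
\textbf{Proof.}
Let $P$ be a prime of $S$ of height at most two which contains $\alpha=x_1$. Suppose first that $H_0$ is the only hyperplane with $\alpha_H\in P$. Then $\partial_{x_2},\ldots,\partial_{x_\ell}\in D_P$ map to a basis of $D''_P$, and $\beta$ maps $x_1^{m_0-1}\partial_{x_1}\in D'_P$ to a unit.

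Otherwise $P$ is the ideal of some $X\in\A''$, and we may take $x_2=\alpha_{H_X}$. Then (\ref{local}) is a basis of $D_P$. The reduction of $\theta_X$ is a nonzero scalar multiple of $x_2^{m^*(X)}\partial_{x_2}$, so $\rho$ is surjective at $P$. The derivation $\psi'=\psi_X/x_1$ lies in $D'_P$ but not in $D_P$. Hence the reduction of $\psi'(x_1)/x_1^{m_0-1}$ modulo $x_1$ is a nonzero form of degree $\deg\psi_X-m_0$ in $x_2$ alone. So $\beta(\psi')$ is a unit of $\Sb_P$. \owari

\section{Addition and Deletion}
This section contains the proofs of Theorems \ref{addition} and \ref{deletion}. We first put the two situations into a common form.

Let $F$ be a free $S$-module with a basis $e_1,\ldots,e_\ell$ of degrees $a_1,\ldots,a_\ell$, and let $g:F\to\Sb(-a)$ be a graded map. Thus $g_i=g(e_i)$ is zero or a form of degree $a_i-a$. Put
$$
I=(g_1,\ldots,g_\ell)\subset\Sb,\qquad M=\ker g,\qquad\Fb=F/\alpha F,\qquad Z=M/\alpha F\subset\Fb .
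$$

\begin{prop}\label{cases}
In each of the following cases there is such a map $g$ for which $I$ is contained in no prime of height at most one.
\begin{itemize}
\item[(A)] $D'$ is free, $F=D'$, $M=D$, $Z\simeq D''$ and $a=d-1$.
\item[(D)] $D$ is free, $F=D^\vee$, $M=(D')^\vee$, $Z\simeq(D'')^\vee$ and $a=-d$.
\end{itemize}
\end{prop}

This proposition is essentially known. Case (A) is the free surjection theorem of \cite{A6,AD}. For case (D) compare \cite{A5,AD}; for simple arrangements $I$ is then the residue ideal of Abe and Murai \cite{AM}. We include the short proof.
\medskip

\noindent
\textbf{Proof.}
(A) Take $g=\beta$, so that $I=J$ and $Z=\rho(D)$. As the kernel of $\Fb\to\Sb(-a)$, the $\Sb$-module $Z$ is reflexive by (R2). Lemma \ref{codim} and (R1) give $Z=D''$ and the assertion on $I$.

(D) By (\ref{exact}), $J(-d)$ is the kernel of a map from a free $\Sb$-module to a torsion-free one. So $J$ is reflexive, and $J=\Sb$ by Lemma \ref{codim}. Choose $\varphi\in D'$ of degree $d-1$ with $\beta(\varphi)=1$. Then $D'=D+S\varphi$ and $\kappa=\alpha\varphi\in D$. Define $g:D^\vee\to\Sb(d)$ by $g(\omega)=\omega(\kappa)$ modulo $\alpha$.

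A functional $\omega\in D^\vee$ lies in $(D')^\vee$ exactly when $\alpha$ divides $\omega(\kappa)$. So $M=(D')^\vee$. The class $\overline\kappa$ generates $J(-d)$ in (\ref{exact}), whence $(D/\alpha D)/\Sb\overline\kappa\simeq\rho(D)$. Therefore $Z\simeq\rho(D)^\vee$, and this equals $(D'')^\vee$ by Lemma \ref{codim}. Finally, the $g_i$ are the coordinates of $\overline\kappa\ne0$. They have no common factor, because $\rho(D)$ is torsion-free. \owari
\medskip

For the rest of this section we are in case (A) or (D). The polynomials $\chi(F,t)$, $\chi(M,t)$ and $\chi(Z,t)$ are defined, by Theorem \ref{chi} and Lemma \ref{summand} (1). Let $Z_p\subset\bigwedge^p\Fb$ be the kernel of the contraction $e_i\mapsto g_i$, that is, the module of $p$-cycles of the Koszul complex of $g_1,\ldots,g_\ell$.

\begin{lemma}\label{koszul}
We have $Z^{[p]}=Z_p$ for all $p$, and $\chi=\chi'-\chi''$.
\end{lemma}

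\noindent
\textbf{Proof.}
Let $M_p$ be the preimage of $Z_p$ in $\bigwedge^pF$. By (R2), $M_p$ is reflexive over $S$ and $Z_p$ is reflexive over $\Sb$. Consider the natural maps $\bigwedge^pM\to M_p$ and $\bigwedge^pZ\to Z_p$.

The first is bijective at the primes not containing $\alpha$. At a prime $P\ni\alpha$ of $S$ of height at most two, $g$ is surjective. So $F_P$ has a basis $f_1,\ldots,f_\ell$ with $g(f_1)=1$ and $g(f_i)=0$ for $i>1$. Then $\alpha f_1,f_2,\ldots,f_\ell$ is a basis of $M_P$, and the classes of $f_2,\ldots,f_\ell$ form a basis of $Z_P$. Hence both maps are bijective at $P$. By (R1), $M^{[p]}=M_p$ and $Z^{[p]}=Z_p$.

Since $M_p/\alpha\bigwedge^pF=Z_p$, we obtain $\Phi(M)=q\,\Phi(F)+(1-q)\Phi(Z)$. Comparing the parts of degree $\ell$ gives $\chi(M,t)=\chi(F,t)-\chi(Z,t)$. In case (A) this is the required formula. In case (D) it becomes $\chi'=\chi+\chi''$ by Lemma \ref{summand} (1). \owari
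\medskip

The formula $\chi=\chi'-\chi''$ fails for general multiarrangements \cite[Example 5.2]{ATW1}. For simple arrangements, the relation between the series $\Phi$ in this proof is due to Abe \cite{A7}.

\begin{lemma}\label{dichotomy}
If $I=\Sb$, then $M$ is free. If $I\neq\Sb$, then $\prod_{a_i\le a}(t-a_i)$ divides $\chi(Z,t)$.
\end{lemma}

\noindent
\textbf{Proof.}
If $I=\Sb$, then some $g_i$ is a nonzero constant, say $g_1=1$. Lift each $g_i$ to a form $\tilde g_i\in S$. The elements $\alpha e_1$ and $e_i-\tilde g_ie_1$ $(i>1)$ form a basis of $M$.

If $I\ne\Sb$, then $g_i=0$ whenever $a_i\le a$. Therefore
$$
Z=\bigoplus_{a_i\le a}\Sb e_i\ \oplus\ \Big(Z\cap\bigoplus_{a_i>a}\Sb e_i\Big),
$$
and Lemma \ref{summand} (2) applies. \owari
\medskip

The idea of splitting off the basis elements of low degree and counting a root is taken from \cite[Theorem 3.4]{A4}. There it is combined with Chern classes, and this requires $\A$ to be simple and locally free. Lemma \ref{summand} removes both restrictions.
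\medskip

\noindent
\textbf{Proof of Addition Theorem \ref{addition}.}
We are in case (A), with $a_i=d'_i$. If $(\A,m)$ is free, then $\ord_{d-1}\chi''<\ord_{d-1}\chi'$ by Theorem \ref{old} and (\ref{freechi}). If it is not free, then Lemma \ref{dichotomy} shows that $\prod_{d'_i\le d-1}(t-d'_i)$ divides $\chi''$. In particular $\ord_{d-1}\chi''\ge\ord_{d-1}\chi'$. The product divides $\chi'$, so it also divides $\chi$ by Lemma \ref{koszul}. \owari
\medskip

\noindent
\textbf{Proof of Deletion Theorem \ref{deletion}.}
We are in case (D), with $a_i=-d_i$. If $(\A',m')$ is free, then $\ord_d\chi''<\ord_d\chi$ by Theorem \ref{old} and (\ref{freechi}). If it is not free, then neither is $M=(D')^\vee$, as $D'$ is reflexive. By Lemma \ref{dichotomy}, $\prod_{d_i\ge d}(t+d_i)$ divides $\chi(Z,t)=\pm\chi''(-t)$. So $\prod_{d_i\ge d}(t-d_i)$ divides $\chi''$, and $\ord_d\chi''\ge\ord_d\chi$. The product also divides $\chi'$ by Lemma \ref{koszul}. \owari

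\section{Division}
Here we prove Theorems \ref{division} and \ref{main}. No member of the triple is assumed to be free at first. We begin by reading $b_2$ from a Hilbert series. Recall that $u=1-q$.

\begin{lemma}\label{hilbert}
For every multiarrangement in a space of dimension $\ell\geq1$,
$$
u^\ell\Hilb(D(\A,m),q)\equiv\ell-|m|\,u+\left(\binom{|m|}{2}-b_2(\A,m)\right)u^2\pmod{u^3}.
$$
\end{lemma}

\noindent
\textbf{Proof.}
Define $E$ by the exact sequence
$$
0\longrightarrow D(\A,m)\longrightarrow\Der_\K(S)\longrightarrow\bigoplus_{H\in\A}S/\alpha_H^{m(H)}S\longrightarrow E\longrightarrow0 .
$$
The localization $E_P$ depends only on the hyperplanes with $\alpha_H\in P$, and it is zero if there is at most one of them. Hence $u^\ell\Hilb(E,q)\equiv\varepsilon u^2$ modulo $u^3$, where $\varepsilon$ is the sum of the lengths of $E$ at the flats of codimension two. We also have $1-q^{k}\equiv ku-\binom k2u^2$. So the stated congruence holds with $b_2(\A,m)$ replaced by
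$$
b(\A,m)=\sum_{\{H,L\}}m(H)m(L)-\varepsilon,
$$
where the sum is over the unordered pairs of distinct hyperplanes.

Both terms are sums of contributions from the flats $X$ of codimension two, so $b(\A,m)=\sum_Xb(\A_X,m_X)$. For $(\A_X,m_X)$ the left side of the congruence is $\ell-2+q^{d_1^X}+q^{d_2^X}$, which gives $b(\A_X,m_X)=d_1^Xd_2^X$. Now use (\ref{b2}). \owari
\medskip

By Lemma \ref{codim}, the support of $C\oplus\Sb/J$ has codimension at least two in $H_0$. Hence
$$
u^{\ell-1}\Hilb(C\oplus\Sb/J,q)\equiv c\,u^2\pmod{u^3}
$$
for an integer $c\ge0$. We have $c=0$ if and only if this support has codimension at least three in $H_0$ or is empty.

\begin{prop}\label{defect}
We have $b_2(\A,m)-b_2(\A'',m^*)-d\,|m^*|=c$.
\end{prop}

\noindent
\textbf{Proof.}
Since $\Hilb(D/\alpha D,q)=u\Hilb(D,q)$, the sequence (\ref{exact}) gives
$$
u^\ell\Hilb(D,q)\equiv q^d+u^{\ell-1}\Hilb(D'',q)-c\,u^2\pmod{u^3}.
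$$
Compare the coefficients of $u^2$ by Lemma \ref{hilbert}, and use $\binom{|m|}2=\binom d2+\binom{|m^*|}2+d\,|m^*|$. \owari
\medskip

The next step is a splitting argument of the kind used for Ziegler restrictions in \cite{AY}.

\begin{prop}\label{vanishing}
If $D''$ is free and $c=0$, then $C=0$ and $J=\Sb$.
\end{prop}

\noindent
\textbf{Proof.}
Suppose not, and let $P\subset S$ be a minimal prime of the support of $C\oplus\Sb/J$. Since $c=0$, its height $h$ is at least four. We localize everything at $P$ without changing the notation, and write $H^i$ for local cohomology with respect to the maximal ideal. Now $C$ and $\Sb/J$ have finite length, while $\Sb$ and $D''$ have depth $h-1\ge3$. Hence
$$
H^1(J)\simeq\Sb/J,\qquad H^1(\rho(D))\simeq C,\qquad H^i(J)=H^i(\rho(D))=0\quad(i=0,2).
$$
From $0\to J\to D/\alpha D\to\rho(D)\to0$ we get $H^2(D/\alpha D)=0$ and an exact sequence
\begin{equation}\label{h1}
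0\longrightarrow\Sb/J\longrightarrow H^1(D/\alpha D)\longrightarrow C\longrightarrow0 .
\end{equation}
In particular, multiplication by $\alpha$ is surjective on $H^2(D)$.

Let $Q$ be a prime strictly contained in $P$. The reflexive module $D_Q$ has projective dimension at most $\max\{0,\hgt Q-2\}\le h-3$. Therefore $\Ext_S^{h-2}(D,S)$ has finite length. By local duality so has $H^2(D)$, and Nakayama's lemma gives $H^2(D)=0$. Also $H^1(D)=0$, because $D$ is reflexive. It follows that $H^1(D/\alpha D)=0$, which contradicts (\ref{h1}) and the choice of $P$. \owari
\medskip

\noindent
\textbf{Proof of Division Theorem \ref{division}.}
The inequality follows from Proposition \ref{defect}, and it is an equality for a free triple by (\ref{freechi}). Conversely, let $D''$ be free and $c=0$. By Proposition \ref{vanishing} and (\ref{exact}), we have $D/\alpha D\simeq\Sb(-d)\oplus D''$. Since $\alpha$ is a nonzerodivisor on $D$, a homogeneous basis of $D/\alpha D$ lifts to a basis of $D$. So (i) and (iii) of Theorem \ref{old} hold, and the triple is free. \owari
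\medskip

\noindent
\textbf{Proof of Theorem \ref{main}.}
By (\ref{freechi}), (i) implies (ii). Assume (ii). The values of $b_0$ and $b_1$ show that at least one of the two equalities in (\ref{freechi}) holds.

If $(\A,m)$ or $(\A',m')$ is free, then both equalities hold by Lemma \ref{koszul}. Theorem \ref{deletion} or Theorem \ref{addition} then shows that the other one is free, and the triple is free by Theorem \ref{old}.

Suppose that $(\A'',m^*)$ is free. For $X\in\A''$, the deletion changes the local exponents $(m^*(X),\deg\psi_X)$ into $(m^*(X),\deg\psi_X-1)$. So (\ref{b2}) gives $b_2(\A,m)=b_2(\A',m')+|m^*|$. Either equality in (\ref{freechi}) therefore implies $b_2(\A,m)=b_2(\A'',m^*)+d\,|m^*|$, and Theorem \ref{division} applies. \owari

\section{Positivity}
We return to the notation of Section 2, in case (A) or (D). Our aim is to identify the failure of (\ref{freechi}) with the multidegree of the associated graded ring of $I$. The tool is the approximation complex of Herzog, Simis and Vasconcelos \cite{HSV}. A related use of bigraded Hilbert series appears in the work of Denham, Garrousian and Schulze \cite{DGS} on the Solomon-Terao formula.

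Simplicity enters only through the following lemma. In case (D), compare \cite[Section 2]{AM}.

\begin{lemma}\label{generators}
Let $\A$ be simple. For every prime $P\supset I$ of $\Sb$, the ideal $I_P$ is generated by at most $\hgt P$ elements.
\end{lemma}

\noindent
\textbf{Proof.}
Let $Q$ be the preimage of $P$ in $S$. Let $Y$ be the intersection of the hyperplanes with $\alpha_H\in Q$. Its codimension $r$ in $V$ satisfies $r\le\hgt Q=\hgt P+1$. If $Y=H_0$, then $I_P\simeq F_Q/M_Q$ is cyclic, and $\hgt P\geq2$, so there is nothing to prove.

Otherwise choose $L\in\A'$ containing $Y$, and coordinates with $Y=\{x_1=\cdots=x_r=0\}$. The derivations
$$
x_1\partial_{x_1}+\cdots+x_r\partial_{x_r},\quad\partial_{x_{r+1}},\ \ldots,\ \partial_{x_\ell}
$$
lie in $D_Q$. The functionals sending $\theta$ to
$$
\theta(\alpha_L)/\alpha_L,\quad\theta(x_{r+1}),\ \ldots,\ \theta(x_\ell)
$$
lie in $(D')^\vee_Q$. The two families pair to the identity matrix. In each of the cases (A) and (D), one family lies in $M_Q$ and the other in $F_Q^\vee$. So $M_Q$ contains $\ell-r+1$ members of a basis of $F_Q$, and $I_P\simeq F_Q/M_Q$ is generated by $r-1$ elements. \owari
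\medskip

Give the polynomial ring $U=\Sb[T_1,\ldots,T_\ell]$ the bigrading in which the $\ell-1$ variables of $\Sb$ have degree $(1,0)$ and $T_i$ has degree $(a_i,1)$. These degrees lie in an open half-plane, so the grading is positive. For a finitely generated bigraded $U$-module $N$ put
$$
\mathcal K(N)=(1-q)^{\ell-1}\prod_{i=1}^\ell(1-q^{a_i}w)\cdot\Hilb(N;q,w)\ \in\Z[q^{\pm1},w^{\pm1}].
$$
With $w=-y=1-v$, this is again an element of $\Z[[u,v]]$. Call $u$ the \textit{weight} of each variable of $\Sb$, and $a_iu+v$ the weight of $T_i$. We need the following standard property of multidegrees (see \cite[Section 8.5]{MS}).
\begin{itemize}
\item[(M)] If $N$ has codimension at least $k$, then $\mathcal K(N)\in\n^k$. Modulo $\n^{k+1}$ it is a sum of terms, each of which is the product of the weights of $k$ distinct variables. This sum is nonempty if the codimension is exactly $k$.
\end{itemize}
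Indeed, a Gr\"obner degeneration preserves the Hilbert series and the dimension, and it leads to a module filtered by shifted quotients of $U$ by sets of variables. For such quotients (M) is clear.

\begin{prop}\label{multidegree}
Let $\A$ be simple. There are integers $n_\sigma\ge0$, all zero if and only if $I=\Sb$, such that
$$
\prod_{i=1}^\ell(s+a_i)-(s+a)(-1)^{\ell-1}\chi(Z,-s)=\sum_{\sigma\neq\emptyset}n_\sigma\prod_{i\in\sigma}(s+a_i).
$$
\end{prop}

\noindent
\textbf{Proof.}
Let $\mathcal R=\bigoplus_{k\ge0}I^k$ be the Rees algebra, and let $\mathcal G=\mathcal R/I\mathcal R=\bigoplus_{k\ge0}I^k/I^{k+1}$. They are bigraded $U$-modules on which $T_i$ acts by $g_i$, a form of degree $j$ in $I^k$ being placed in degree $(j+ak,k)$. We first show that
\begin{equation}\label{rees}
\Phi(Z)\equiv\mathcal K(\mathcal R)\pmod{\n^\ell}.
\end{equation}

The contraction $e_i\mapsto T_i$ anticommutes with the contraction $e_i\mapsto g_i$. It therefore makes the modules $\mathcal Z_p=Z_p\otimes_{\Sb}U(0,-p)$ into a bigraded complex $\mathcal Z$. By Lemma \ref{koszul},
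$$
\Phi(Z)=\sum_p(-1)^p\mathcal K(\mathcal Z_p)=\sum_p(-1)^p\mathcal K(H_p(\mathcal Z)).
$$
The module $H_0(\mathcal Z)$ is the symmetric algebra $\Sym(I)$ of $I\simeq\Fb/Z$, and it maps onto $\mathcal R$. For $z=\sum z_ie_i\in Z$, exterior multiplication by $z$ is a homotopy between multiplication by $\sum z_iT_i$ and zero. So every $H_p(\mathcal Z)$ is a $\Sym(I)$-module.

Let $P$ be a prime of $\Sb$ not containing $I$. After a change of basis of $\Fb_P$ we have $g=(1,0,\ldots,0)$, and $\mathcal Z_P$ is the Koszul complex of $T_2,\ldots,T_\ell$. Hence the kernel of $\Sym(I)\to\mathcal R$ and the modules $H_p(\mathcal Z)$ with $p>0$ vanish at $P$. They are thus supported on the part of $\operatorname{Spec}\Sym(I)$ lying over the primes $P\supset I$. The fibre over such a prime is an affine space, whose dimension is the minimal number of generators of $I_P$. By Lemma \ref{generators}, this part has dimension at most
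$$
\max_P\,(\dim\Sb/P+\hgt P)=\ell-1 .
$$
As $\dim U=2\ell-1$, all these modules have codimension at least $\ell$. So (M) gives (\ref{rees}).

Next, $q^aw\Hilb(I\mathcal R)=\Hilb(\mathcal R)-\Hilb(\Sb)$, where $\Sb=U/(T_1,\ldots,T_\ell)$. It follows that
$$
q^aw\,\mathcal K(\mathcal G)=\prod_{i=1}^\ell(1-q^{a_i}w)-(1-q^aw)\,\mathcal K(\mathcal R).
$$
By (\ref{rees}) and (\ref{chiN}), this gives
$$
\mathcal K(\mathcal G)\equiv\prod_{i=1}^\ell(a_iu+v)-(au+v)(-u)^{\ell-1}\chi(Z,-v/u)\pmod{\n^{\ell+1}}.
$$
If $I=\Sb$, then $\mathcal G=0$. Otherwise $\dim\mathcal G=\dim\Sb=\ell-1$, so $\mathcal G$ has codimension exactly $\ell$. Any $\ell$ distinct variables include some $T_i$. Apply (M) to $\mathcal G$, and put $u=1$ and $v=s$. \owari
\medskip

\noindent
\textbf{Proof of Positivity Theorem \ref{positivity}.}
In case (A), put $s=1/t$ in Proposition \ref{multidegree} and multiply by $t^\ell$. The left side becomes $\pi(\A',t)-(1+(d-1)t)\pi(\A'',t)$. Since $\pi(\A,t)=\pi(\A',t)+t\pi(\A'',t)$, this proves (1). In case (D) we have $a_i=-d_i$, $a=-d$ and $(-1)^{\ell-1}\chi(Z,-s)=\chi''(s)$, which proves (2).

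If every $n_\sigma$ is zero, then $\chi''$ divides $\chi$, and the triple is free by Theorem \ref{main}. If the triple is free, then the left sides vanish by (\ref{freechi}). Evaluating at a large positive $t$ shows that every $n_\sigma$ is zero. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{chambers}.}
Part (1) follows by comparing coefficients in Theorem \ref{positivity} (1). Part (3) follows by putting $t=1$, because $c(\A)=\pi(\A,1)$ by Zaslavsky's theorem \cite[Theorem 2.68]{OT}. For (2), the coefficient of $t^\ell$ gives
$$
b_\ell(\A)-d\,b_{\ell-1}(\A'')=\sum_\sigma n_\sigma\prod_{i\in\sigma}d'_i .
$$
If $\A'$ is essential, then all $d'_i$ are positive and we are done. If not, then $\A$ is the product of the essentialization of $\A'$ and a point in a line. In that case $\A$ is free and the equality holds. \owari

\section{Applications}
Both $b_2$ and the Euler multiplicity are computed from multiarrangements of rank two. Iterating Theorem \ref{division} therefore gives a freeness test which involves no module of higher rank. In the simple case it is the test for divisional freeness of \cite{A1,A2}.

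\begin{cor}\label{flag}
Let $\A$ be essential. Put $(\A_0,m^{(0)})=(\A,m)$, and for $1\le i\le\ell-1$ let $(\A_i,m^{(i)})$ be the restriction of $(\A_{i-1},m^{(i-1)})$ to one of its hyperplanes. Put $d_i=|m^{(i-1)}|-|m^{(i)}|$ for $i<\ell$, and $d_\ell=|m^{(\ell-1)}|$. Then
$$
b_2(\A,m)\ge\sum_{i<j}d_id_j .
$$
If equality holds, then $(\A,m)$ is free with exponents $(d_1,\ldots,d_\ell)$.
\end{cor}

\noindent
\textbf{Proof.}
Theorem \ref{division} gives $b_2(\A_{i-1},m^{(i-1)})\ge b_2(\A_i,m^{(i)})+d_i\sum_{j>i}d_j$. The last multiarrangement lives on a line, so it is free and its $b_2$ is zero. Adding up gives the inequality. Equality forces equality at every step, and then Theorem \ref{division} applies for $i=\ell-1,\ldots,1$ in turn. \owari
\medskip

By induction on $\ell$, every essential multiarrangement that is inductively free in the sense of \cite{ATW2} passes this test for some choice of hyperplanes. Unlike that definition, the test makes no mention of deletions.

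\begin{example}
Let $\K$ have characteristic zero and let $\A$ be the Coxeter arrangement of type $A_\ell$. For positive integers $n_0,\ldots,n_\ell$ with sum $N$, give $\{x_i=x_j\}$ the multiplicity $n_i+n_j$. Then $|m|=\ell N$. By \cite[Proposition 4.1 (1), (7)]{ATW2}, the restriction to $\{x_0=x_1\}$ is the multiarrangement of the same kind for $n_0+n_1,n_2,\ldots,n_\ell$. So every $d_i$ in Corollary \ref{flag} equals $N$. The flat $\{x_i=x_j=x_k\}$ contributes $(n_i+n_j+n_k)^2$ to (\ref{b2}), and the flat $\{x_i=x_j,\ x_k=x_l\}$ contributes $(n_i+n_j)(n_k+n_l)$. The total is $\binom\ell2N^2$. Hence $(\A,m)$ is free with exponents $(N,\ldots,N)$, a known fact (see \cite{ANN}).
\end{example}

The next three examples show that the tests in Theorems \ref{addition}, \ref{deletion} and \ref{division} cannot be exchanged.

\begin{example}
Let $\A$ be defined by $x_1x_2x_3x_4(x_1+x_2+x_3+x_4)$, and let $H_0$ be the last hyperplane. Then $\A'$ is free, $d=1$, and $b_2(\A)=10=b_2(\A'')+d\,|\A''|$. But $\A$ is not free, since $d-1=0$ is not an exponent of $\A'$. So equality in Theorem \ref{division} is not enough for addition.
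\end{example}

\begin{example}\label{x3}
Let $\K=\mathbb R$ and let $\A$ be defined by
$$
w(x^2-w^2)(y^2-w^2)(z^2-w^2)(x-y)(y-z)(z+x)
$$
(compare \cite{DW}). First take $H_0=\{z+x=0\}$. Then $\A'$ is supersolvable with exponents $(1,2,3,3)$. The restriction has seven planes, so $d=3$, and $\chi''=(t-1)(t-3)^2$. As $\chi''(2)\ne0$, Theorem \ref{addition} shows that $\A$ is free. Its exponents are $(1,3,3,3)$.

Now take $H_0=\{w=0\}$. Then $d=4$ and $\chi''=(t-1)(t^2-5t+7)$, so $\A''$ is not free, and
$$
\chi-(t-4)\chi''=t-1 .
$$
Thus equality holds in Theorem \ref{division}, but it is not enough for deletion. Moreover $b_3(\A)=54<55=b_3(\A'')+d\,b_2(\A'')$. So Corollary \ref{chambers} (1) fails if $\A$ is assumed to be free in place of $\A'$.
\end{example}

\begin{example}
Let $\A$ be the graphic arrangement of the wheel with five spokes, and let $H_0$ correspond to a spoke. The contracted graph is chordal with seven edges, so $\A''$ is free and $d=3$. We have
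$$
\chi=t(t-1)(t-2)(t-3)(t^2-4t+5),\qquad\chi''=t(t-1)(t-2)^3 .
$$
Hence $\ord_d\chi''<\ord_d\chi$, although $\A$ is not free. So the test of Theorem \ref{deletion} does not work when only the restriction is known to be free.
\end{example}

\begin{rem}
The remaining freeness hypothesis in Theorem \ref{main} cannot be dropped. If $\A$ is the product of a non-free arrangement and a point in a line, and $H_0$ comes from that point, then $\chi=(t-1)\chi''$ and no member is free. Hoge and R\"ohrle \cite{HR} give such a triple in which all three polynomials split over $\Z$.
\end{rem}

\begin{rem}
Theorems \ref{addition}--\ref{main} hold for all multiarrangements, but we have proved Theorem \ref{positivity} only for simple ones. Lemma \ref{generators} fails in general: for $x^2y^2z^2(x+y+z)$ and $H_0=\{x+y+z=0\}$, the ideal $I$ needs three generators in two variables. We do not know whether the inequalities of Corollary \ref{chambers} (1) hold for every multiarrangement with a free deletion.
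\end{rem}

\end{document}
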